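\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{constr}[thm]{Construction}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thm-defi}[thm]{Theorem-Definition}
\numberwithin{equation}{section}

\newcommand{\xX}{\mathcal{X}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\unxX}{\underline{\xX}}
\newcommand{\virt}{^{\mathrm{vir}}}
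\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tsig}{\widetilde{\sigma}}
\newcommand{\Bord}{\Omega^{\mathrm{SO}}}
\newcommand{\cBord}{\check{\Omega}^{\mathrm{SO}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\title[Optimal Cosection Localization for D-Manifolds]{Optimal Cosection Localization for Virtual Fundamental Classes of D-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the range of validity of cosection localization in derived differential geometry. Contrary to a theorem of Savvas, a compact, oriented d-manifold can have a surjective real cosection and virtual count one. We prove that localization holds, already in oriented bordism, whenever the cosection satisfies a growth condition of some exponent greater than one. This covers closed cosections on all d-manifolds and all cosections on quasianalytic d-manifolds. Both results are optimal: no weaker growth condition suffices, and localization holds in a Denjoy--Carleman class if and only if the class is quasianalytic. As an application, the Borisov--Joyce d-manifolds of stable pairs on hyperk\"ahler fourfolds are null-bordant.
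\end{abstract}

\tableofcontents

\section{Introduction}

A cosection of the obstruction sheaf of a moduli space confines its virtual fundamental cycle to the locus where the cosection vanishes. This principle is due to Kiem--Li \cite{KL} and has a symplectic precursor in work of Lee--Parker \cite{LP}. In algebraic geometry it rests on cone reduction, the fact that every cosection annihilates the support of the intrinsic normal cone \cite{BF}.

Virtual classes also exist for the d-manifolds of Joyce \cite{Joy}, and Borisov--Joyce \cite{BJ} used them to count sheaves on Calabi--Yau fourfolds. Savvas \cite{Sav1} formulated cosection localization in this setting. The main theorem there asserts that the virtual class of a compact, oriented d-manifold localizes to the zero locus of any real cosection, and the sequel \cite{Sav2} adds reduced classes. For the algebraic fourfold class of Oh--Thomas \cite{OT1,OT2}, the theory was developed by Kiem--Park \cite{KP1}, with $2$ inverted.

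We show that the theorem of \cite{Sav1} is false for general smooth d-manifolds, and we find its optimal form. Localization turns out to be governed by two thresholds, one for the regularity of the d-manifold and one for the closedness of the cosection. On the good side of either threshold we prove it in bordism, which refines homology. For closed cosections this cannot be done by cone reduction, which fails for them, and we use Yomdin's quantitative Sard theorem \cite{Yom} in its place.

\subsection*{Statement of results}
Locally a d-manifold $\xX$ is the zero locus of a section $s$ of a vector bundle $E$ on a manifold $Y$. A real cosection $\sigma$ is then represented by a map $\tsig\colon E\to\bR_Y$ such that the differential of the function $f=\tsig(s)$ vanishes modulo $s$. In particular $|\dd f|\le C|s|$. We write $X$ for the underlying space and $X(\sigma)$ for the locus where $\sigma$ is zero or undefined.

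We begin with the counterexample.

\begin{thm*}[Theorem~\ref{counterexample}]
In polar coordinates on $\bR^2$, put $\psi=\theta-r^{-4}$ and
$$s=\left(e^{-2/r^2}(\cos\psi-r^2\sin\psi),\ e^{-1/r^2}\sin\psi\right).$$
The d-manifold cut out by $s$ is supported at the origin, has a surjective real cosection, and has virtual count $1$.
\end{thm*}

We call $\sigma$ \emph{tame} at $x\in X$ if, near $x$,
$$|f-h|+|\dd h|\le C|s|^{\lambda}$$
for some smooth function $h$ and some $\lambda>1$. Every real cosection satisfies this inequality with $\lambda=1$. Let $W(\sigma)$ be the locus where $\sigma$ is defined but not tame. Our main theorem applies to all real cosections.

\begin{thm*}[Theorem~\ref{main}, Corollary~\ref{main cor}]
Let $\xX$ be a compact, oriented d-manifold of virtual dimension $n$ with a real cosection $\sigma$. Then $[\xX]\virt\in\Bord_n(X)$ localizes to $X(\sigma)\cup W(\sigma)$.

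The locus $W(\sigma)$ is empty if $\sigma$ is closed to first order, meaning that locally $\dd f$ can be made to vanish modulo the square of the ideal of $s$. It is also empty, for every $\sigma$, if $\xX$ is real analytic or quasianalytic.
\end{thm*}

In the second case, and in the wider o-minimal setting, the localized class is canonical.

\begin{thm*}[Theorem~\ref{definable localization}]
If $\xX$ is locally definable in an o-minimal structure, every real cosection $\sigma$ determines a canonical class $[\xX]\virt_{\loc,\sigma}$ in the \v{C}ech bordism group of $X(\sigma)$, whose pushforward to $X$ is $[\xX]\virt$.
\end{thm*}

Neither the exponent nor quasianalyticity can be relaxed.

\begin{thm*}[Theorem~\ref{sharp exponent}, Theorem~\ref{sharp class}]\text{ }
\begin{enumerate}
\item Let $\omega\colon(0,\infty)\to(0,\infty)$ be nondecreasing. Localization to $X(\sigma)$ holds for all cosections with $|\dd f|\le\omega(|s|)$ if and only if $\liminf_{t\to0}\omega(t)/t^\lambda<\infty$ for some $\lambda>1$.
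\item Localization to $X(\sigma)$ holds for all real cosections on all d-manifolds of a Denjoy--Carleman class $\cC^M$ if and only if $\cC^M$ is quasianalytic.
\end{enumerate}
\end{thm*}

The main theorem asserts the existence of a localized class and does not single one out. For closed meromorphic cosections we show that no natural choice is possible (Proposition~\ref{no canonical}).

Our examples contradict \cite[Theorem~4.3, Proposition~5.1, Theorem-Definitions~5.3 and~6.7]{Sav1} and the vanishing assertion in the first theorem of \cite{Sav2}. The vanishing theorem for Calabi--Yau fourfolds in \cite[Theorem~4.6]{Sav1} was deduced from the first of these statements. It is nevertheless true, and we prove it in a stronger form.

\begin{cor*}[Theorem~\ref{shifted}]
If a proper, oriented $(-2)$-shifted symplectic derived scheme has a non-degenerate cosection, then its Borisov--Joyce class vanishes in $\Bord_n(X)$.
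\end{cor*}

\subsection*{Layout of the paper}
\S2 contains background and the definition of tameness. In \S3 we construct localized classes from sections that avoid the normal cone, and in \S4 we apply this to definable d-manifolds. The main theorem is proved in \S5. The counterexamples and the optimality statements occupy \S6, and \S7 gives the application.

\subsection*{Notation and conventions}
$\Bord_*$ denotes oriented bordism. All positive results pass to integral homology under $\Bord_*\to H_*$. As in \cite{Sav1}, the underlying space $X$ of a compact d-manifold is assumed to be a Euclidean Neighbourhood Retract (ENR). Norms are taken with respect to arbitrary smooth metrics, and the letter $C$ denotes positive constants that may vary. Derived schemes are defined over $\bC$. The numbering of statements in \cite{Sav1} is that of the arXiv version.

\section{Background on D-Manifolds and Cosections}

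\subsection{Charts}
A \emph{chart} on a d-manifold $\xX$ is an equivalence between an open part of $\xX$ and a principal d-manifold $\sS_{Y,E,s}$. It is a \emph{presentation} if it covers $\xX$. We write $I$ for the ideal sheaf generated by the components of $s$. The obstruction sheaf $\Ob_\xX$ is the cokernel of $\dd s\colon T_Y\to E$ modulo $I$, and its fibre at $x$ is $\Ob_x=\coker(\dd s_x)$.

We use the following facts from \cite[\S1.4, Chapters~3 and~4]{Joy}, which are also used in \cite[\S2.1 and the proof of Proposition~5.2]{Sav1}.
\begin{enumerate}
\item[(J1)] A compact d-manifold has a presentation with $Y$ open in $\bR^N$.
\item[(J2)] Near a common point, two charts are related by a smooth map $\Phi\colon Y_1\to Y_2$ and a bundle map $\hat\Phi\colon E_1\to\Phi^*E_2$ with $\hat\Phi(s_1)=\Phi^*s_2$. These induce isomorphisms on the kernels and cokernels of $\dd s$ at points of $X$.
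\item[(J3)] Any two presentations of a compact d-manifold receive such maps, defined near all of $X$, from a third presentation, with $\Phi$ a submersion and $\hat\Phi$ surjective.
\end{enumerate}

\subsection{The virtual class in bordism}
Let $\xX$ be compact and oriented of virtual dimension $n$, and choose a presentation as in (J1). After shrinking $Y$, the bundle $E$ is oriented and there is a retraction $\varrho\colon Y\to X$.

Let $s'$ be a continuous section of $E$ with compact zero locus over an open set $V\subset Y$. The zero locus of a small, smooth, transverse perturbation of $s'$ defines a class $e(s'|_V)\in\Bord_n(V)$. This class is compatible with inclusions of open sets containing the zero locus, and it is invariant under homotopies whose total zero locus is compact. The virtual class is
$$[\xX]\virt=\varrho_*e(s|_Y)\in\Bord_n(X).$$
Its image in $H_n(X)$ is the virtual class of \cite[\S3.2]{Sav1}.

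For closed $Z\subset X$, the \v{C}ech bordism group is $\cBord_n(Z)=\varprojlim\Bord_n(V)$, where $V$ runs over the open neighbourhoods of $Z$ in $Y$. It depends only on $Z$, and it equals $\Bord_n(Z)$ when $Z$ is an ENR.

\begin{defi}
The virtual class \emph{localizes to $Z$} if it lies in the image of $\Bord_n(O)$ for every open neighbourhood $O$ of $Z$ in $X$.
\end{defi}

If $Z$ is an ENR, a small neighbourhood of $Z$ deforms into $Z$ within $X$, so this says that $[\xX]\virt$ is the pushforward of a class in $\Bord_n(Z)$. If $Z$ is empty, it says that $[\xX]\virt=0$. Taking $V=\varrho^{-1}(O)$, we see that to prove localization it suffices to lift $e(s|_Y)$ to $\Bord_n(V)$ for every open neighbourhood $V$ of $Z$ in $Y$.

\subsection{Real cosections and tameness}
A \emph{real cosection} is a morphism $\sigma\colon\Ob_\xX\to\bR_X$ of sheaves of modules on the $\cC^\infty$-scheme of $\xX$ \cite[Definition~4.1]{Sav1}. We allow $\sigma$ to be meromorphic, that is, defined only on an open subset.

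In a chart, $\sigma$ has local smooth extensions $\tsig\colon E\to\bR_Y$. Put $f=\tsig(s)$. Since $\dd f=\tsig(\nabla s)+(\nabla\tsig)(s)$, a map $\tsig$ defines a real cosection precisely when
\begin{equation}\label{cosection condition}
\dd f\in I\cdot T^*Y.
\end{equation}
Changing the extension changes $f$ by an element of $I^2$.

\begin{defi}
A real cosection $\sigma$ is \emph{tame} at $x$ if, for some chart and extension, there are a smooth function $h$ and an exponent $\lambda>1$ with
\begin{equation}\label{tame}
|f-h|+|\dd h|\le C|s|^\lambda\quad\text{near }x.
\end{equation}
It is \emph{closed to first order} if, near each point of its domain, there are a chart and an extension with $\dd f\in I^2\cdot T^*Y$.
\end{defi}

A cosection that is closed to first order is tame, with $h=f$ and $\lambda=2$. We may always assume $\lambda\le2$, and then \eqref{tame} does not depend on the extension. It does not depend on the chart either. Indeed, in the situation of (J2), the map $\Phi^*\tsig_2\circ\hat\Phi$ is an extension with $f_1=\Phi^*f_2$, and $|\Phi^*s_2|\le C|s_1|$. Tameness is an open condition, so $X(\sigma)\cup W(\sigma)$ is closed.

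\begin{rmk}
In algebraic geometry, Kiem--Park \cite{KP2} call a cosection closed if locally $f=0$, and they relate this to closed $(-1)$-shifted $1$-forms. Our condition only asks for the first piece of the data of closedness. Trivialize $E$, write $\sum\sigma_i\,\dd s_i=\sum s_i\beta_i$, and let $\xi_i$ be the generators of the Koszul algebra of $s$. Then $\sigma$ lifts to the $(-1)$-shifted $1$-form $\sum(\sigma_i\,\dd\xi_i+\xi_i\beta_i)$. Suppose its de Rham differential is a Koszul coboundary. Comparing coefficients of $\dd\xi_i$ gives $\dd\sigma_i+\beta_i\equiv\sum_jQ_{ij}\,\dd s_j$ modulo $I$, with $Q$ symmetric. The extension $\tsig-\frac12Q(s,\cdot)$ then shows that $\sigma$ is closed to first order.
\end{rmk}

\section{Normal Cones and Localized Classes}

The idea of localizing by a perturbation in a direction on which the cosection is nonzero comes from \cite{LP} and \cite[Appendix]{KL}, and is the one followed in \cite{Sav1}. Here we isolate the hypothesis under which it works.

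In a chart, let $C(s)_x\subset E_x$ be the set of all limits of $s(y_j)/t_j$, where $y_j\to x$ and $t_j\to0^+$. This is the fibre of Siebert's topological normal cone \cite{Sie}. Let $\fc_x$ be its image in $\Ob_x$. In (J2), the map $\hat\Phi$ sends $C(s_1)_x$ into $C(s_2)_x$. Exchanging the two charts shows that $\fc_x$ is intrinsic.

A family of vectors $u_x\in\Ob_x$ is a \emph{continuous section} if it lifts locally to a continuous section of $E$. It \emph{avoids the cone} if $u_x\notin\fc_x$ for all $x$ in its domain.

\begin{thm-defi}\label{cone localization}
Let $\xX$ be a compact, oriented d-manifold of virtual dimension $n$, let $Z\subset X$ be closed, and let $u$ be a continuous section over $X-Z$ that avoids the cone. Then there is a canonical class
$$[\xX]\virt_{\loc,u}\in\cBord_n(Z)$$
whose pushforward to $X$ is $[\xX]\virt$. It is invariant under homotopies of $u$ that avoid the cone.
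\end{thm-defi}

\begin{proof}
Fix a presentation and a compact neighbourhood $Y_0$ of $X$. Let $V$ be an open neighbourhood of $Z$ contained in the interior of $Y_0$. By a partition of unity, choose a continuous section $v$ of $E$ on $Y$ which lifts $u$ on the compact set $K=X-V$.

We claim that $s-\epsilon v$ has no zeros on $Y_0-V$ for all small $\epsilon>0$. Otherwise $s(y_j)=\epsilon_jv(y_j)$ with $\epsilon_j\to0^+$ and $y_j\in Y_0-V$. A subsequence converges to a point $x\in K$, and then $v(x)\in C(s)_x$, a contradiction.

We therefore have a class $e((s-\epsilon v)|_V)\in\Bord_n(V)$, independent of the small number $\epsilon$. Letting $\epsilon$ tend to zero shows that it maps to $e(s|_Y)$. The proof of the claim is uniform in continuous families $v_\tau$, $\tau\in[0,1]$, with $v_\tau(x)\notin C(s)_x$ on $K$. Since the lifts of $u$ form a convex set, the class is independent of $v$, and it is invariant under homotopies of $u$. A section $v$ chosen for $V$ also serves for any larger open set. Hence these classes define an element of $\cBord_n(Z)$.

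It remains to compare two presentations. By (J3) we may assume that $\Phi$ is a submersion and that
$$E_1=\Phi^*E_2\oplus F,\qquad s_1=(\Phi^*s_2,r).$$
By (J2), $\dd r$ maps $\ker\dd\Phi$ isomorphically onto $F$ along $X$. After shrinking, $r^{-1}(0)$ is thus a submanifold which $\Phi$ maps diffeomorphically onto a neighbourhood of $X$ in $Y_2$. Take $v_1=(\Phi^*v_2,0)$. If $s_2'$ is a transverse perturbation of $s_2-\epsilon v_2$, then $(\Phi^*s_2',r)$ is a transverse perturbation of $s_1-\epsilon v_1$. The map $\Phi$ identifies their zero loci, and it respects orientations because the equivalence of presentations does.
\end{proof}

\begin{cor}\label{cone corollary}
Let $\sigma$ be a real cosection with $\sigma_x\le0$ on $\fc_x$ for all $x\notin X(\sigma)$. Then there is a canonical class $[\xX]\virt_{\loc,\sigma}\in\cBord_n(X(\sigma))$ whose pushforward is $[\xX]\virt$. It is unchanged when $\sigma$ is multiplied by a positive function.
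\end{cor}

\begin{proof}
The continuous sections $u$ over $X-X(\sigma)$ with $\sigma(u)>0$ form a nonempty convex set, and they avoid the cone.
\end{proof}

The proof uses only the continuity of $\sigma$, so it applies equally to the weak cosections of \cite[Definition~4.1]{Sav1}.

\section{Localization on Definable D-Manifolds}

In this section we fix an o-minimal expansion of the real field \cite{vdDM}. It is \emph{polynomially bounded} if every definable function of one variable grows at most polynomially at infinity.

\begin{defi}
A d-manifold is \emph{definable at $x$} if it has a chart with $Y$ open in $\bR^N$ such that, on an open ball $B$ centred at $x$,
$$C^{-1}|s'|\le|s|\le C|s'|$$
for some smooth definable map $s'\colon B\to\bR^m$. It is \emph{locally definable} if this holds at every point.
\end{defi}

This is a condition on the ideal $I$ alone, and cosections are not required to be definable. Real analytic charts are definable in the polynomially bounded structure $\bR_{\mathrm{an}}$. Smooth charts built from restricted analytic functions and the unrestricted exponential are definable in $\bR_{\mathrm{an},\exp}$.

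Let $M=(M_k)_{k\ge0}$ be a positive sequence with $M_0=1\le M_1$ such that $M_k/k!$ is logarithmically convex. With $\mu_k=M_k/M_{k-1}$, this says that $\mu_k/k$ is nondecreasing. The \emph{Denjoy--Carleman class} $\cC^M$ consists of the smooth functions that locally satisfy $|\partial^\alpha F|\le C^{|\alpha|+1}M_{|\alpha|}$. It is \emph{quasianalytic} if and only if $\sum1/\mu_k=\infty$. In that case, by the theorem of Rolin--Speissegger--Wilkie \cite{RSW}, the restrictions of $\cC^M$ functions to compact boxes are definable in a polynomially bounded o-minimal structure. We say that $\xX$ is \emph{of class $\cC^M$} if it is covered by charts with $Y$ open in $\bR^N$, $E$ trivial and $s$ of class $\cC^M$.

\subsection{Cone reduction}
We use Kurdyka's gradient inequality \cite[Theorem~1]{Kur}. If $P$ is a positive, differentiable, definable function on a bounded open subset of $\bR^N$, then there are $\rho>0$ and a strictly increasing, positive, definable $\cC^1$ function $\Psi$ on $(0,\rho)$ such that
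\begin{equation}\label{KL inequality}
|\nabla(\Psi\circ P)|\ge1\quad\text{where }P<\rho.
\end{equation}
Subtracting a constant, we may assume that $\Psi(t)\to0$ as $t\to0$.

The next proof follows the integration along arcs in \cite[Lemma~4.4]{KL} and \cite[Proposition~5.1]{Sav1}. The gradient inequality supplies the arcs of small length which that argument requires.

\begin{prop}\label{cone reduction}
Let $\xX$ be definable at $x$ and let $\sigma$ be a real cosection defined near $x$. Then $\sigma_x$ vanishes on $\fc_x$. If the structure is polynomially bounded, then $\sigma$ is tame at $x$.
\end{prop}

\begin{proof}
Apply \eqref{KL inequality} to $P=|s'|$ on $B-X$. By \eqref{cosection condition} we may assume that $|\dd f|\le CP$ on $B$.

Start at a point $y\notin X$ close to $x$ and follow $-\nabla P$ at unit speed. The function $\Psi\circ P$ decreases at rate at least $1$, so the maximal trajectory has length at most $\Psi(P(y))$. This tends to zero as $y\to x$. Hence the trajectory stays in a compact subset of $B$ and converges. Its limit lies in $X$, since otherwise it could be continued. Along the trajectory $P\le P(y)$, and $f$ vanishes at the limit. Integrating $\dd f$ gives
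$$|f(y)|\le C\,P(y)\,\Psi(P(y)).$$
Thus $f=o(|s|)$ at $x$. If $e=\lim s(y_j)/t_j$, it follows that $\tsig(e)=\lim f(y_j)/t_j=0$.

In a polynomially bounded structure, $\Psi^{-1}(t)$ is bounded below by a power of $t$ near zero. So $\Psi(t)\le t^\delta$ for some $\delta>0$ and all small $t$, and \eqref{tame} holds with $h=0$ and $\lambda=1+\delta$.
\end{proof}

\subsection{Localized and reduced classes}
Combining Proposition~\ref{cone reduction} with Corollary~\ref{cone corollary} gives the following.

\begin{thm}\label{definable localization}
Let $\xX$ be a compact, oriented, locally definable d-manifold of virtual dimension $n$ with a real cosection $\sigma$. Then there is a canonical class $[\xX]\virt_{\loc,\sigma}\in\cBord_n(X(\sigma))$ satisfying
$$i_*[\xX]\virt_{\loc,\sigma}=[\xX]\virt\in\Bord_n(X),$$
where $i\colon X(\sigma)\to X$ is the inclusion.
\end{thm}

\begin{rmk}
The reduced classes of \cite{Sav2} also exist under this hypothesis, and lift to bordism. Let $\sigma\colon\Ob_\xX\to\bR_X^k$ be surjective and choose $v\colon\bR_Y^k\to E$ with $\sigma\circ v=\mathrm{id}$ on $X$. By Proposition~\ref{cone reduction}, the image of $v$ meets each $C(s)_x$ only in zero. So near $X$ the image of $s$ in $\coker v$ has zero locus $X$, and it defines a class in $\Bord_{n+k}(X)$. The choices of $v$ form a convex set, and presentations are compared as in Theorem-Definition~\ref{cone localization}.
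\end{rmk}

\section{Localization by Tame Cosections}

For a general smooth section $s$, the normal cone can fill the whole obstruction bundle even when $\sigma$ is closed to first order (see Proposition~\ref{no canonical}). Then no perturbation works for all small $\epsilon$ in the manner of \S3. We will show that a suitable one works for most small $\epsilon$.

\subsection{Near-critical values}
The following lemma is a case of Yomdin's theorem \cite{Yom}. We recall its proof.

\begin{lem}\label{Sard}
Let $h$ be a smooth function on an open set $Y\subset\bR^N$, let $B\subset Y$ be compact and let $\delta>0$. As $\gamma\to0$, the set $h(\{y\in B:|\dd h(y)|\le\gamma\})$ has Lebesgue measure $O(\gamma^{1-\delta})$.
\end{lem}

\begin{proof}
First let $Q$ be a polynomial of degree at most $p$, let $D$ be a ball of radius $\rho$, and put $S=\{y\in D:|\dd Q(y)|\le\gamma\}$. Apply semialgebraic choice and the monotonicity theorem, with $Q$, $D$ and $\gamma$ as parameters. We find that $Q(S)$ is a union of at most $c(N,p)$ points and open intervals, and that over each interval the map $Q|_S$ has a $\cC^1$ section with monotone coordinates. Such a section is a curve in $S$ of length at most $2N\rho$. So each interval has length at most $2N\rho\gamma$.

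Now put $\rho=\gamma^{1/p}$ and cover $B$ by $O(\rho^{-N})$ balls of radius $\rho$ centred in $B$. On each ball, the Taylor polynomial $Q$ of $h$ of degree $p$ satisfies
$$|h-Q|\le C\rho\gamma,\qquad|\dd h-\dd Q|\le C\gamma.$$
By the first paragraph, with $(1+C)\gamma$ in place of $\gamma$, the values in question coming from one ball lie in a bounded number of intervals of length $O(\rho\gamma)$. The total measure is $O(\gamma^{1-(N-1)/p})$, and $p$ is arbitrary.
\end{proof}

\subsection{The localization theorem}

\begin{thm}\label{main}
Let $\xX$ be a compact, oriented d-manifold of virtual dimension $n$ with a real cosection $\sigma$. Then $[\xX]\virt\in\Bord_n(X)$ localizes to $X(\sigma)\cup W(\sigma)$.
\end{thm}

\begin{proof}
Fix a presentation as in (J1) and an open neighbourhood $V$ of $X(\sigma)\cup W(\sigma)$ in $Y$. On the compact set $K=X-V$ the cosection is defined, nonzero and tame. By a partition of unity, choose an extension $\tsig$ on a neighbourhood of $K$, and put $f=\tsig(s)$.

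We first globalize \eqref{tame}. Cover $K$ by finitely many open sets carrying functions $h_a$ which satisfy \eqref{tame} with a common exponent $\lambda>1$. Choose smooth functions $\chi_a$, compactly supported in these sets, with $\sum\chi_a=1$ near $K$. Put $h=\sum\chi_ah_a$. Near $K$ we have
$$h-f=\sum\chi_a(h_a-f),\qquad\dd h=\sum\chi_a\,\dd h_a+\sum(h_a-f)\,\dd\chi_a.$$
Hence \eqref{tame} holds on a compact neighbourhood $B$ of $K$.

Choose a smooth section $v$ of $E$, supported in $B$, with $\tsig(v)=1$ on a neighbourhood $B'\subset B$ of $K$. For $\epsilon>0$ and $\tau\in[0,1]$, consider the sections
$$s_{\epsilon,\tau}=s+\tau(h-f-\epsilon)v.$$
Since $\lambda>1$, there is a compact neighbourhood $Y_0$ of $X$ on which $|(h-f)v|\le|s|/2$. Every zero of $s_{\epsilon,\tau}$ in $Y_0$ therefore satisfies
\begin{equation}\label{zero estimate}
|s|\le2\epsilon|v|\le C_1\epsilon.
\end{equation}
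For small $\epsilon$, these zeros lie in a compact subset of the interior $Y_0^\circ$. So $e(s_{\epsilon,1}|_{Y_0^\circ})=e(s|_{Y_0^\circ})$. It suffices to find arbitrarily small $\epsilon$ for which $s_{\epsilon,1}$ has no zeros on $Y_0-V$.

Let $\eta$ be small, let $\epsilon\in(0,\eta)$, and suppose that $y\in Y_0-V$ is a zero of $s_{\epsilon,1}$. On the compact set $Y_0-V$ the section $s$ vanishes only on $K$, so \eqref{zero estimate} forces $y\in B'$. Applying $\tsig$ to the equation $s_{\epsilon,1}(y)=0$ and using \eqref{tame} and \eqref{zero estimate}, we obtain
\begin{equation}\label{bad values}
h(y)=\epsilon,\qquad|\dd h(y)|\le C_2\eta^\lambda,
\end{equation}
with $C_2$ independent of $\epsilon$ and $\eta$. Choose $\delta>0$ with $\lambda(1-\delta)>1$. By Lemma~\ref{Sard}, the numbers $\epsilon$ for which \eqref{bad values} has a solution $y\in B$ form a set of measure $O(\eta^{\lambda(1-\delta)})=o(\eta)$.

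For any other $\epsilon\in(0,\eta)$, the zeros of $s_{\epsilon,1}$ in $Y_0$ form a compact subset of $V\cap Y_0^\circ$. They define a class in $\Bord_n(V)$ which maps to $e(s|_Y)$.
\end{proof}

\begin{cor}\label{main cor}
Suppose that $\sigma$ is closed to first order, or that $\xX$ is real analytic or of a quasianalytic class $\cC^M$. Then $W(\sigma)$ is empty and $[\xX]\virt$ localizes to $X(\sigma)$. If $\sigma$ is globally defined and surjective, then $[\xX]\virt=0$ in $\Bord_n(X)$.
\end{cor}

\begin{proof}
Tameness holds by definition in the first case, and by Proposition~\ref{cone reduction} in the others.
\end{proof}

\begin{rmk}
The locus where a complex cosection $\sigma$ is not surjective contains $X(\re\sigma)$. So Theorem~\ref{definable localization} and Corollary~\ref{main cor}, applied to $\re\sigma$, localize the virtual class to that locus without the assumptions of \cite[Setup~6.2]{Sav1}.
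\end{rmk}

\section{Failure of Localization and Optimality}

All our examples come from one construction. In it, $f$ satisfies a linear differential equation along spirals of infinite length, which allows it to decay to zero without vanishing. The phenomenon is akin to Whitney's function that is not constant on a connected set of critical points \cite{Whi}.

\begin{constr}\label{spiral}
Let $a$, $\varphi$ and $G>0$ be smooth functions of $r\in(0,r_0)$, and let $m\ge2$ be an integer, such that $mG'=-a\varphi'G$. On $S^1\times(0,r_0)$, with angular coordinate $\theta$, put
$$\psi=\theta-\varphi,\qquad f=G^m(\cos\psi-a\sin\psi),\qquad g=G\sin\psi.$$
\end{constr}

The vector $(f,g)$ is the image of $(\cos\psi,\sin\psi)$ under a matrix which depends only on $r$ and has positive determinant. So $(f,g)$ is nowhere zero and has winding number $1$ on each circle. Moreover $\dd(G^m)=-aG^m(\dd\theta-\dd\psi)$, whence
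$$\dd f=-af(\dd\theta-\dd\psi)-G^m\big((\sin\psi+a\cos\psi)\,\dd\psi+\sin\psi\,\dd a\big).$$
The terms in $\cos\psi\,\dd\psi$ cancel, leaving
\begin{equation}\label{key identity}
\dd f=-f\cdot a\,\dd\theta-g\cdot G^{m-1}\big((1+a^2)\,\dd\psi+\dd a\big).
\end{equation}

\subsection{A surjective cosection with nonzero virtual class}

\begin{thm}\label{counterexample}
There is an oriented d-manifold $\pP$ of virtual dimension zero, supported at one point, which has a surjective real cosection and satisfies $[\pP]\virt=1$.
\end{thm}

\begin{proof}
Regard $(r,\theta)$ as polar coordinates on $\bR^2$ and take
$$m=2,\qquad G=e^{-1/r^2},\qquad a=r^2,\qquad\varphi=r^{-4}.$$
Then $2G'/G=4r^{-3}=-a\varphi'$, as required. All derivatives of $\psi$ of positive order are bounded by powers of $1/r$ near the origin. So $f$, $g$ and $G((1+a^2)\dd\psi+\dd a)$ extend smoothly by zero across the origin. The form $r^2\dd\theta$ is smooth as well.

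Let $\pP=\sS_{\bR^2,\bR^2,s}$ with $s=(f,g)$. Its underlying space is the origin, and its virtual count is the winding number $1$. By \eqref{key identity}, the first projection $\tsig=\pr_1$ satisfies \eqref{cosection condition}. It defines a surjective real cosection.
\end{proof}

For any compact, oriented $\xX$, the product $\xX\times\pP^k$ has the same underlying space and the same virtual class as $\xX$, and its obstruction sheaf surjects onto $\bR_X^k$. Thus any number of independent real cosections places no restriction on the virtual class. In particular, $\pP^2$ has a surjective complex cosection and virtual count $1$. It satisfies \cite[Setup~6.2]{Sav1}, with the reduced point as analytic space.

\begin{rmk}
There are two gaps in the arguments of \cite{Sav1}. The proof of Theorem~4.3 there computes $e(E)\cap[Y]$, a Borel--Moore class on the noncompact manifold $Y$, which does not determine the virtual class. For weak cosections that theorem already fails for $s(y)=y^3$ on $\bR$. The proof of Proposition~5.1 there integrates along a path whose velocity is implicitly assumed to be bounded, and such a path need not exist. For $\pP$, the spiral $\psi=0$ shows that $(1,0)\in C(s)_0$, so cone reduction fails.
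\end{rmk}

\subsection{Optimality of the exponent}

\begin{thm}\label{sharp exponent}
For a nondecreasing function $\omega\colon(0,\infty)\to(0,\infty)$, the following are equivalent.
\begin{enumerate}
\item $\liminf_{t\to0}\omega(t)/t^\lambda<\infty$ for some $\lambda>1$.
\item Whenever $\xX=\sS_{Y,E,s}$ is compact and oriented, with $Y$ open in $\bR^N$, and $\tsig\colon E\to\bR_Y$ defines a real cosection $\sigma$ with $|\dd f|\le\omega(|s|)$ on $Y-X$, the virtual class localizes to $X(\sigma)$.
\end{enumerate}
If (1) fails, there is a counterexample to (2) supported at one point, with $\sigma$ surjective and virtual count $1$.
\end{thm}

\begin{proof}
Assume (1), and run the proof of Theorem~\ref{main} with $h=f$ and $V$ a neighbourhood of $X(\sigma)$. The bound in \eqref{bad values} becomes $|\dd h(y)|\le\omega(C_1\eta)$. This is $O(\eta^\lambda)$ along a sequence $\eta\to0$, which is all that the proof needs.

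Now suppose that (1) fails. Then for every $\delta>0$ we have $\omega(t)\ge t^{1+\delta}$ for small $t$. Keep $m=2$ and $G=e^{-1/r^2}$, and put
$$b_0(r)=\frac1r+\log\frac2r+\sup_{G^2/2\le t\le2G}\max\left(0,\log\frac{t}{\omega(t)}\right).$$
Then $r^2b_0(r)\to0$ as $r\to0$. Take a smooth dyadic partition of unity $\chi(2^jr)$, let $\beta_j$ be the supremum of $r^2b_0$ on the support of its $j$-th member, and for small $r$ put
$$b(r)=r^{-2}\sum_j\beta_j\chi(2^jr).$$
We have $b\ge b_0$ and $r^2b\to0$, and each derivative of $b$ is bounded by a power of $1/r$.

Apply Construction~\ref{spiral} with $a=e^{-b}$ and $\varphi'=-4r^{-3}e^{b}$. Since $b\ge1/r$, the form $a\,\dd\theta$ extends smoothly across the origin. Each derivative of $\psi$ of positive order is $O(e^{\delta/r^2})$ for every $\delta>0$. So $f$, $g$ and the form $\vartheta=G((1+a^2)\dd\psi+\dd a)$ also extend smoothly. As before, $s=(f,g)$ has virtual count $1$ and $\pr_1$ is a surjective real cosection.

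On a small punctured disc we have $|\vartheta|\le e^{-1/(2r^2)}\le a/r$ and $G^2/2\le|s|\le2G$. Hence \eqref{key identity} and the inequality $b\ge b_0$ give
$$|\dd f|\le\frac{2a}{r}\,|s|\le\omega(|s|).\qedhere$$
\end{proof}

For instance, even the bound $|\dd f|\le|s|\exp(-\sqrt{|\log|s||})$ does not imply localization.

\subsection{Optimality of quasianalyticity}
Here we let the spirals accumulate on a circle. Given a function $\varphi$ on $(0,t_0)$, apply Construction~\ref{spiral} in the variable $t$ with $m=a=3$ and $G=e^{-\varphi}$. On $Y=S^1\times(-t_0,t_0)$ define
\begin{equation}\label{circle}
s=\begin{cases}
\big(G^3(\cos\psi-3\sin\psi),\ G\sin\psi\big)&t>0,\\
(0,0)&t=0,\\
\big(0,\ e^{-\varphi(-t)}\big)&t<0.
\end{cases}
\end{equation}
Suppose that the functions $e^{-c\varphi}$, for $c=1$, $1\pm\sqrt{-1}$ and $3\pm\sqrt{-1}$, extend smoothly by zero to $t\le0$. Then $s$ is smooth, with zero locus $X=S^1\times\{0\}$. Its winding number is $1$ for $t>0$ and $0$ for $t<0$, so the virtual count is $\pm1$. Identity \eqref{key identity} reads
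$$\dd f=-3f\,\dd\theta-10g\left(G^2\dd\theta+\tfrac12\dd(G^2)\right),$$
and it holds on all of $Y$ once $G$ is extended by zero. Thus $\pr_1$ is again a surjective real cosection.

\begin{lem}\label{phase}
If $\cC^M$ is not quasianalytic, there is a function $\varphi$ on an interval $(0,t_0)$ such that, for every $c\in\bC$ with $|c|<2\re c$, the extension of $e^{-c\varphi}$ by zero to $t\le0$ is of class $\cC^M$.
\end{lem}

\begin{proof}
Since $\sum1/\mu_j<\infty$, the series
$$T(z)=\sum_{j\ge1}\frac{j}{\mu_j(z+j)}$$
is holomorphic for $\re z>0$. It decreases strictly to zero along the positive real axis. Put $t_0=T(1)$ and let $\varphi\colon(0,t_0)\to(1,\infty)$ be the inverse of $T$.

Fix $t\in(0,t_0)$ and let $x=\varphi(t)$. On the disc $D=\{|z-x|<x/2\}$ we have $|\arg(z+j)|<\pi/6$, so $\re T'<0$. As $D$ is convex, $T$ is injective on $D$. By Koebe's one-quarter theorem, $\varphi$ extends holomorphically, with values in $D$, to the disc about $t$ of radius
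$$R=x|T'(x)|/8.$$
On that disc $|e^{-c\varphi}|\le e^{-2\kappa x}$, where $\kappa\in(0,1]$ depends only on $c$.

For an integer $1\le l\le x$,
$$8R\ge\sum_{j\le l}\frac{jx}{\mu_j(x+j)^2}\ge\frac{l^2}{8x\mu_l}.$$
For $l>x$, use this bound with $l_0=\lfloor x\rfloor\ge x/2$ and recall that $\mu_l/l$ is nondecreasing. This gives $R\ge l_0/(128\mu_{l_0})\ge l/(128\mu_l)$. In both cases
$$l/R\le128\,\mu_l\max(1,x/l).$$
Multiply these inequalities for $l=1,\dots,k$. With $p=\min(k,\lfloor x\rfloor)$, we obtain
$$\frac{k!}{R^k}\le128^kM_k\,\frac{x^p}{p!}\le(128/\kappa)^kM_k\,e^{\kappa x}.$$
Cauchy's estimate now yields
$$\left|\frac{\dd^k}{\dd t^k}e^{-c\varphi}\right|\le(128/\kappa)^kM_k\,e^{-\kappa\varphi(t)}.$$
Since $\varphi(t)\to\infty$ as $t\to0$, the extension by zero is smooth and lies in $\cC^M$.
\end{proof}

\begin{thm}\label{sharp class}
The following are equivalent.
\begin{enumerate}
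\item The class $\cC^M$ is quasianalytic.
\item For every compact, oriented d-manifold of class $\cC^M$ and every real cosection $\sigma$, the virtual class localizes to $X(\sigma)$.
\item Every compact, oriented d-manifold of class $\cC^M$ with a surjective real cosection has zero virtual class in homology.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary~\ref{main cor} shows that (1) implies (2), and (2) clearly implies (3). If (1) fails, use the function $\varphi$ of Lemma~\ref{phase} in \eqref{circle}. The components of $s$ are linear combinations of $e^{-\varphi(-t)}$ and of products of $e^{\pm\sqrt{-1}\theta}$ with the functions $e^{-c\varphi}$ listed after \eqref{circle}, all extended by zero. So $s$ is of class $\cC^M$, and (3) fails.
\end{proof}

\subsection{Non-existence of a natural class for closed cosections}
The class of Theorem~\ref{definable localization} is preserved by oriented equivalences and by rescaling $\sigma$ by a positive constant. The class of Theorem~\ref{main} cannot in general be chosen in this way.

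\begin{prop}\label{no canonical}
There is a compact, oriented d-manifold $\xX$ of virtual count $\pm1$ with a meromorphic cosection $\sigma$, closed to first order, such that:
\begin{enumerate}
\item $\fc_x=\Ob_x\ne0$ for every $x\in X$.
\item $X(\sigma)$ consists of two points. They are exchanged by an oriented autoequivalence of $\xX$ which multiplies $\sigma$ by a positive constant.
\end{enumerate}
In particular, no class in $H_0(X(\sigma))$ that pushes forward to $[\xX]\virt$ is invariant under this autoequivalence.
\end{prop}

\begin{proof}
Take $\varphi=t^{-2}$ in \eqref{circle}, on $Y=S^1\times\bR$. For fixed $\theta$, the direction of $s$ goes around the circle infinitely often as $t\to0^+$, and $s$ is flat along $X$. Since $C(s)_x$ is a cone, this proves (1).

On $X-\{0,\pi\}$ put $\sigma=e^{3\bar\theta}\pr_1$, where $\bar\theta\in(0,\pi)$ is the residue of $\theta$ modulo $\pi$. Locally, $\sigma$ is a constant multiple of $e^{3\theta}\pr_1$, which has the extension
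$$\tsig=e^{3\theta}\big(\pr_1+5\,g\,G\cos\psi\;\pr_2\big).$$
Here $G\cos\psi$ is extended by zero to $t\le0$. We have $\tsig(s)=0$ for $t\le0$, while for $t>0$
\begin{align*}
\tsig(s)&=e^{3\psi}(\cos\psi-3\sin\psi+5\cos\psi\sin^2\psi),\\
\dd(\tsig(s))&=15\,g^2\cdot e^{3\theta}G(\cos\psi-\sin\psi)\,\dd\psi.
\end{align*}
The form multiplying $g^2$ extends smoothly by zero, so $\sigma$ is closed to first order.

The map $\Phi(\theta,t)=(\theta+\pi,\ t/\sqrt{1+\pi t^2})$ is an orientation-preserving open embedding which preserves $X$. It increases $t^{-2}$ by $\pi$ and preserves $\psi$. Hence $\Phi^*s=\hat\Phi(s)$ with $\hat\Phi=\mathrm{diag}(e^{-3\pi},e^{-\pi})$. The resulting autoequivalence exchanges the points $0$ and $\pi$ and multiplies $\sigma$ by $e^{-3\pi}$. An invariant class in $H_0(X(\sigma))$ has even degree, so it cannot push forward to $[\xX]\virt$.
\end{proof}

\section{Application: Vanishing for $(-2)$-Shifted Symplectic Derived Schemes}

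Let $(\unxX,\omega_{\unxX})$ be a proper, oriented $(-2)$-shifted symplectic derived scheme of virtual dimension $n$, with classical truncation $X$. Each space $\Ob(\unxX,x)=h^1(\bT_{\unxX}|_x)$ carries a non-degenerate symmetric form $q_x$.

We recall from \cite[\S3]{BJ} the properties of an associated d-manifold $\xX_{dm}$ that we need; see also \cite[\S2.3]{Sav1}. Locally, $X$ is cut out by a holomorphic section $s$ of a bundle $E$ on a complex manifold $Y$. There is a bundle map $t\colon E\to F$ with $t(s)=0$, and $\Ob(\unxX,x)=\ker t_x/\im\dd s_x$. One chooses real subbundles $E^-\subset E$ such that, at each $x\in X$:
\begin{enumerate}
\item $E^-_x\cap\im\dd s_x=0$ and $t(E^-_x)=t(E_x)$.
\item The image $N_x\subset\Ob(\unxX,x)$ of $E^-_x\cap\ker t_x$ is a maximal negative definite subspace for $\re q_x$.
\end{enumerate}
The charts of $\xX_{dm}$ are $(Y,E^+,s^+)$, where $E^+=E/E^-$ and $s^+$ is the image of $s$. The coordinate changes are induced by morphisms of the holomorphic data that respect the subbundles $E^-$. So $N_x$ is independent of the chart, and the projections $\ker t_x\to E^+_x$ identify the obstruction space of $\xX_{dm}$ at $x$ with $\Ob(\unxX,x)/N_x$.

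Let $\sigma\colon\bT_{\unxX}|_U[1]\to\oO_U$ be a cosection on a Zariski open set $U\subset X$. The symplectic form turns its dual into a morphism $w\colon\oO_U\to\bT_{\unxX}|_U[1]$ with $\sigma_x=q_x(w_x,\cdot)$. Locally $w$ is given by a holomorphic section of $E|_U$ killed by $t$. The cosection is \emph{non-degenerate} if the regular function $q(w,w)$ is nowhere zero on $U$.

\begin{thm}\label{shifted}
Suppose that $\sigma$ is non-degenerate and that $q(w,w)$ has a continuous square root on $U$. Then $[\xX_{dm}]\virt$ is the pushforward of a class in $\Bord_n(X-U)$. If $U=X$, the square root always exists, and
$$[\xX_{dm}]\virt=0\in\Bord_n(X).$$
\end{thm}

\begin{proof}
Fix $x\in U$ and a chart. We first show that the class $[e]\in\Ob(\unxX,x)$ of any $e\in C(s)_x\subset\ker t_x$ satisfies
\begin{equation}\label{isotropy}
q_x([e],[e])=0,\qquad\sigma_x([e])=0.
\end{equation}
These are the usual isotropy and cone reduction properties \cite{OT1,KL,KP1}. Apply the curve selection lemma to the set $\{(y,\tau,e'):\tau>0,\ s(y)=\tau e'\}$ at the point $(x,0,e)$, and complexify. After rescaling $e$ by a positive number, we get a holomorphic arc $\gamma$ through $x$ with
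$$s(\gamma(z))=z^me+O(z^{m+1}),\qquad m\ge1.$$
Up to sign, $[e]$ is the obstruction to extending the induced map $\Spec\bC[z]/(z^m)\to X$ by one order. It can therefore be computed in a Darboux chart \cite{BBJ}, where the section is isotropic. Taking the coefficient of $z^{2m}$ in the isotropy equation gives the first identity in \eqref{isotropy}. For the second, represent $\sigma$ by a holomorphic map $\tsig\colon E\to\oO_Y$ with $\tsig\circ\dd s\equiv0$ modulo $s$. The coefficient of $z^{m-1}$ in the pullback of this relation by $\gamma$ gives $m\,\tsig(e)=0$.

If $e\in C(s)_x\cap E^-_x$, then $[e]$ is an isotropic vector of $N_x$. So $[e]=0$, and $e=0$ by (1). It follows that every element of $C(s^+)_x$ lifts to $C(s)_x$. Indeed, suppose that $s^+(y_j)/t_j$ converges. If $s(y_j)/t_j$ were unbounded, a subsequence of $s(y_j)/|s(y_j)|$ would converge to a unit vector in $C(s)_x\cap E^-_x$. So it is bounded, and a subsequence converges to the required lift.

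Let $\zeta$ be the square root and put
$$u_x=w_x/\zeta(x)\ \bmod N_x.$$
This is a continuous section of the obstruction spaces of $\xX_{dm}$ over $U$. Suppose that $u_x\in\fc_x$. Then $\nu=w_x/\zeta(x)-[e]$ lies in $N_x$ for some $e\in C(s)_x$. But \eqref{isotropy} gives $q_x(\nu,\nu)=1$, which contradicts (2). Hence $u$ avoids the cone, and Theorem-Definition~\ref{cone localization} applies to the ENR $X-U$.

Finally, a regular function on the proper scheme $X$ takes locally constant values, so it has a continuous square root.
\end{proof}

The meromorphic statement in \cite[Theorem~5.8]{Sav1} has no hypothesis on square roots, and we do not recover it in that generality.

Let $W$ be a projective hyperk\"ahler fourfold and let $(\beta,k)\ne(0,0)$. The moduli space $P_k(W,\beta)$ of stable pairs carries a non-degenerate cosection, by the results of Cao--Maulik--Toda \cite{CMT} recalled in \cite[\S7]{Sav1}. We obtain the following refinement of \cite[Theorem~7.2]{Sav1}.

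\begin{cor}
The Borisov--Joyce class of $P_k(W,\beta)$ is zero in the oriented bordism of $P_k(W,\beta)$, and hence in its integral homology.
\end{cor}

\end{document}
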